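\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt}
\allowdisplaybreaks[2]

\title[Sharp threshold for generic Keller--Segel singularities]{The sharp threshold for generic singularity formation in higher-dimensional Keller--Segel systems}
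\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K55, 35B35, 35B44, 35J61, 92C17}
\keywords{Keller--Segel system, generic singularity, critical mass, stable patterns, absolute monotonicity, positive definite functions}

\begin{document}
\begin{abstract}
The homogeneous state of the Keller--Segel system loses linear stability at an explicit mass. We prove that on a ball of dimension $n\ge3$ this mass is the exact threshold for generic singularity formation. Above it, every equilibrium is unstable, and all initial data outside a countable union of Lipschitz hypersurfaces lead to finite-time blow-up or infinite-time grow-up. No symmetry of the data is assumed, and the result covers the parabolic--elliptic and fully parabolic systems with any rate of chemical decay. It also holds on disks that are large compared with the decay length. For $n\ge4$ we show further that a ball carries no stable nonconstant equilibrium at any mass, so a generic solution either becomes singular or converges to the homogeneous state. The same dichotomy holds on large three-dimensional balls and, at large mass, on all disks. We obtain a version of it on arbitrary smooth domains of dimension at most five.
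\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Keller and Segel \cite{KS} explained the onset of chemotactic aggregation as an instability of the uniform distribution of cells. Consider a container $\Omega$ with first positive Neumann eigenvalue $\mu_1(\Omega)$, and a chemical with decay rate $\alpha$. The uniform state has a growing mode exactly when the total mass $M$ exceeds
\begin{equation}\label{eq:Mstar}
 M_*=|\Omega|\bigl(\alpha+\mu_1(\Omega)\bigr).
\end{equation}
This calculation does not say where a solution goes after leaving the uniform state. Nanjundiah \cite{Nanjundiah} proposed that aggregation continues until the density collapses. Childress and Percus \cite{CP} argued that the answer depends on the dimension, and that collapse is impossible on an interval.

Singular solutions are now known in every dimension $n\ge2$; see \cite{JL,Nagai,Winkler2010,Winkler2013}. Their existence does not make collapse typical. The system also has many nonconstant equilibria, and a single asymptotically stable one would attract an open set of initial data. For a scalar reaction--diffusion equation on a convex domain, stable patterns are excluded by the theorem of Casten--Holland and Matano \cite{CH,Matano}. That theorem produces one unstable direction, which conservation of mass can remove. Indeed, the Keller--Segel system has stable patterns on an interval \cite{CHWWZ}.

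Choi and Seo \cite{ChoiSeo} recently answered the question for the parabolic--elliptic system without decay on a disk. There all equilibria are unstable once $M\ge4\pi$, and an open dense set of data becomes singular. Their threshold $4\pi$ is larger than $M_*\approx10.65$. Their instability estimates use the conformal invariance of the Dirichlet integral, which is special to two dimensions.

We treat balls of every dimension $n\ge3$, for the full system with chemical relaxation and decay. By Theorem~\ref{thm:main}, the gap between the two thresholds closes: singularity formation is generic as soon as the uniform state is linearly unstable. Theorem~\ref{thm:patterns} describes the typical dynamics at smaller masses.

\subsection{The system and the main theorem on balls}

Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded connected domain. Fix $M>0$, $\alpha\ge0$ and $\tau\ge0$, and put $\bar\rho=M/|\Omega|$. We study
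\begin{equation}\label{eq:KS}
 \begin{gathered}
 \rho_t=\Delta\rho-\diver(\rho\nabla c),\qquad
 \tau c_t=\Delta c-\alpha c+\rho-\bar\rho,\\
 \partial_\nu\rho=\partial_\nu c=0\ \text{ on }\partial\Omega,\qquad
 \int_\Omega\rho=M,\qquad\int_\Omega c=0.
 \end{gathered}
\end{equation}
The classical model, with chemical equation $\tau v_t=\Delta v-\alpha v+\rho$, takes this form when the spatial average of $v$ is subtracted. The case $\alpha=\tau=0$ is the J\"ager--Luckhaus model \cite{JL}.

Fix $p>n$. For $\tau>0$ the phase space is
\[
 X=\Bigl\{(\rho,c)\in W^{1,p}(\Omega)\times W^{2,p}(\Omega):\ \min_{\overline\Omega}\rho>0,\ \int_\Omega\rho=M,\ \partial_\nu c=0,\ \int_\Omega c=0\Bigr\}.
\]
For $\tau=0$ the chemical is determined by the density, and we keep only the first component. In both cases $X$ is open in an affine space over a separable Banach space $E$. Write $T_{\max}$ for the maximal existence time, and set
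\[
 \B=\Bigl\{x\in X:\ T_{\max}(x)=\infty,\ \sup_{t\ge0}\|\rho(t)\|_\infty<\infty\Bigr\}.
\]
A solution starting outside $\B$ satisfies $\limsup_{t\uparrow T_{\max}}\|\rho(t)\|_\infty=\infty$, and we call it \emph{singular}. It blows up in finite time if $T_{\max}<\infty$ and grows up in infinite time otherwise.

A \emph{Lipschitz hypersurface} is a set $\{x_0+h+g(h)e:h\in H\}$, where $H\subset E$ is a closed hyperplane, $e\notin H$, and $g:H\to\R$ is Lipschitz. We call a subset of $X$ \emph{thin} if countably many Lipschitz hypersurfaces cover it. A thin set is meagre. It also has measure zero for every Gaussian measure of full support on the affine space containing $X$.\footnote{There is an open cone of directions whose lines meet a given Lipschitz hypersurface at most once. The Cameron--Martin space is dense, so it contains such a direction, and the conditional measures on the corresponding lines have no atoms. See \cite{Bogachev} for these facts about Gaussian measures.} Thus a property that holds outside a thin set is both Baire-generic and almost sure.

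\begin{theorem}[The sharp threshold on a ball]\label{thm:main}
Let $\Omega\subset\R^n$ be a ball of radius $R$, and let $\alpha,\tau\ge0$. Assume that $n\ge3$, or that $n=2$ and $\alpha R^2\ge76$.
\begin{enumerate}
\item If $M>M_*$, then every equilibrium of \eqref{eq:KS} is linearly unstable and $\B$ is thin. Hence every initial datum outside a thin set generates a singular solution.
\item If $M<M_*$, then a nonempty open set of data generates solutions converging to the homogeneous state. In particular, $\B$ is not thin.
\end{enumerate}
\end{theorem}

Part (ii) is the usual principle of linearized stability and is included to show sharpness. Some restriction is needed when $n=2$, since the threshold for $\alpha=\tau=0$ is $4\pi$. On planar domains with decay, the bound in \cite[Proposition~A.1]{ChoiSeo} gives instability of all equilibria for $M\ge8\pi+\alpha|\Omega|$. On large disks, Theorem~\ref{thm:main} gives the exact range.

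\subsection{Comparison with radial and local results}

For $\alpha=\tau=0$, Winkler \cite{Winkler2019} found a mass above which every nonconstant radial datum that is more concentrated than the uniform state blows up in finite time. Wang and Winkler \cite{WangWinkler} recently computed this mass: it is the point at which the first \emph{radial} mode becomes unstable. On a three-dimensional ball, their threshold and ours are
\[
 M_{\mathrm{rad}}\approx84.6\,R,\qquad M_*\approx18.15\,R.
\]
Between these values the uniform state attracts all nearby radial data, while almost every solution in the full phase space is singular.

For the fully parabolic system on balls with $n\ge3$, Winkler \cite{Winkler2013} proved that blow-up data are dense among radial data in $L^q\times W^{1,2}$ when $1<q<2n/(n+2)$. This holds at every mass, because a perturbation that is small in such a norm can contain an arbitrarily sharp peak. Lin and Zhang \cite{LinZhang} proved finite-time blow-up for radial data whose energy lies below that of all radial stationary states. Without symmetry, nonlinear instability of the uniform state was studied by Guo and Hwang \cite{GuoHwang} and by Ahn, Kim and Kim \cite{AKK}. Such local instability leaves open whether the solution later settles into another equilibrium. We know of no earlier result identifying the threshold for generic singularity formation in a bounded domain of dimension $n\ge3$.

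\subsection{Smaller masses and other domains}

Below $M_*$, stable aggregates could coexist with the stable uniform state. Our second theorem excludes them, and so gives a Casten--Holland--Matano theorem for the Keller--Segel system on balls.

\begin{theorem}[Absence of stable patterns]\label{thm:patterns}
There are absolute constants $C_2,C_3$ with the following property. Let $\Omega\subset\R^n$ be a ball of radius $R$, let $\alpha,\tau\ge0$ and $M>0$, and assume one of the following:
\begin{enumerate}
\item $n\ge4$;
\item $n=3$ and $\alpha R^2+M/R\ge C_3$;
\item $n=2$ and $M\ge C_2$.
\end{enumerate}
Then every nonconstant equilibrium is linearly unstable. For all initial data outside a thin set, the solution either is singular or converges to the homogeneous state.
\end{theorem}

In case (i) there is no condition on the parameters. Case (ii) covers every mass once the ball is large compared with the decay length $\alpha^{-1/2}$. The mass condition in (iii) cannot be dropped, because for $\alpha=0$ and $M_*<M<4\pi$ the free energy on a disk has nonconstant minimizers \cite[Section~3.2]{ChoiSeo}.

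One step of the proof uses no symmetry. It shows that on a general domain, stable patterns of large mass can occur only when the mean density is close to $\alpha$.

\begin{theorem}[Arbitrary domains]\label{thm:domains}
Let $\Omega\subset\R^n$ be a smooth bounded connected domain with $2\le n\le5$, and let $\eps>0$. There is $C=C(\Omega,\eps)$ such that both conclusions of Theorem~\ref{thm:patterns} hold whenever $|\bar\rho-\alpha|>\eps\alpha$ and
\begin{equation}\label{eq:large}
 M\ge C\quad\text{if }n=2,\qquad M+\alpha\ge C\quad\text{if }3\le n\le5.
\end{equation}
If in addition $M>M_*$, then $\B$ is thin.
\end{theorem}

These theorems leave several questions open. We do not decide between finite-time blow-up and infinite-time grow-up, and we do not identify the shape of the singularity. We do not show that $\B$ is nowhere dense; the proof of that property in \cite{ChoiSeo} uses compactness of the set of equilibria, which we do not have for $n\ge3$. We do not treat the degenerate homogeneous state at $M=M_*$, or determine the threshold on disks with $0<\alpha R^2<76$. Finally, we expect the restriction in Theorem~\ref{thm:patterns}(ii) to be unnecessary, but we can remove it only when $M\ge M_*$.

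\subsection{Outline of the proof}

Let $\rho=e^u$ be a nonconstant equilibrium on the unit ball at which the second variation of the free energy is nonnegative. The main task is to learn enough about $\rho$ to construct test functions adapted to it.

A known reflection argument shows that $u$ is symmetric about an axis and monotone in $z$, the cosine of the polar angle. We prove two further properties in Section~\ref{sec:shape}. First, \emph{all} derivatives $\partial_z^ku$, $k\ge1$, are nonnegative. After division by $r^k$, the $k$th derivative satisfies a Robin problem in a ball of dimension $n+2k$, and this problem obeys the maximum principle. Consequently $\rho$ has nonnegative spherical harmonic coefficients on each sphere $|x|=r$. Second, each coefficient is nondecreasing in $r$. The function $\partial_ru$ changes sign, so here we apply a maximum principle to its coefficients instead of its values. In particular, the spherical average of $\rho$ increases toward the boundary.

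In Section~\ref{sec:threshold} we deform $u$ along the conformal vector fields of the spheres $|x|=r$. We correct these deformations by the first Neumann eigenfunctions $J(r)x_j/r$ so that they preserve mass. The resulting $n$ second variations add up to at most
\[
 -(n-3)\int\frac{|\nabla_Su|^2}{r^2}+a^2(\alpha+\mu_1-\bar\rho)\int J^2-a^2\int(\rho-\bar\rho)J^2,
\]
where $a>0$ and $\nabla_S$ is the angular gradient. Since $J$ is increasing, the outward monotonicity makes the last integral positive. The sum is therefore negative when $n\ge3$ and $M\ge M_*$.

Theorem~\ref{thm:patterns} rests on a different inequality. If $Z$ is an infinitesimal rotation, then nonnegativity of the second variation forces
\[
 M\int\rho\,(Zu)^4\le\frac95\Bigl(\int\rho\,(Zu)^2\Bigr)^2.
\]
On each $(n-2)$-sphere around the axis of symmetry, $Zu$ is a multiple of a coordinate function. The fourth moment of a coordinate on $S^{n-2}$ is $3(n-1)/(n+1)$ times the square of its second moment, and this ratio reaches $9/5$ at $n=4$. For $n=2,3$ we combine the same test functions with a rescaling argument. These steps occupy Section~\ref{sec:patterns}.

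Sections~\ref{sec:semiflow} and~\ref{sec:thin} pass from instability to genericity. We follow Choi and Seo in using a \L ojasiewicz--Simon inequality and backward uniqueness for the adjoint equation; they proposed this route for the fully parabolic system in \cite[Section~1.4]{ChoiSeo}. A countable covering argument takes the place of their descent through finitely many energy levels.

\section{Free energy, second variation, and growing modes}\label{sec:energy}

In this section $\Omega$ is any smooth bounded connected domain. Integrals without an indicated domain are over $\Omega$. We write $\bar L^2$ and $\bar H^1$ for the subspaces of functions with mean zero, and $H^1_0$ for the functions with zero boundary trace.

\subsection{Equilibria and their quadratic forms}

The free energy and its dissipation are
\[
 \F(\rho,c)=\int\Bigl(\rho\log\rho-\rho c+\frac12|\nabla c|^2+\frac\alpha2c^2\Bigr),\qquad
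 \mathcal D=\int\rho|\nabla(\log\rho-c)|^2+\tau\int c_t^2,
\]
and $d\F/dt=-\mathcal D$ along solutions. An \emph{equilibrium} is a smooth stationary solution with positive density. At an equilibrium $\mathcal D=0$, so $u=\log\rho$ differs from $c$ by a constant. Hence, for some $\kappa\in\R$,
\begin{equation}\label{eq:stationary}
 -\Delta u=f(u):=e^u-\alpha u-\kappa\quad\text{in }\Omega,\qquad \partial_\nu u=0\quad\text{on }\partial\Omega.
\end{equation}
The linearization of this scalar equation and its quadratic form are
\[
 L=-\Delta+\alpha-\rho,\qquad Q(\phi)=\int\bigl(|\nabla\phi|^2+(\alpha-\rho)\phi^2\bigr).
\]
We denote the associated bilinear form by $Q(\phi,\psi)$. The constraints in \eqref{eq:KS} lead to the modified form
\begin{equation}\label{eq:q}
 q(\phi)=Q(\phi)+\frac1M\Bigl(\int\rho\phi\Bigr)^2-\frac\alpha{|\Omega|}\Bigl(\int\phi\Bigr)^2.
\end{equation}
We call the equilibrium \emph{semistable} if $q\ge0$ on $H^1(\Omega)$. This condition does not involve $\tau$. It implies
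\begin{equation}\label{eq:index}
 Q(\phi)\ge0\qquad\text{whenever }\phi\in H^1(\Omega)\text{ and }\int\rho\phi=0.
\end{equation}
In particular, $Q$ is not negative definite on any two-dimensional subspace.

\subsection{From a negative direction to a positive eigenvalue}

The linearization of \eqref{eq:KS} about a solution $(\rho,c)$ is
\begin{equation}\label{eq:linear}
 \eta_t=\Delta\eta-\diver(\eta\nabla c+\rho\nabla k),\qquad \tau k_t=\Delta k-\alpha k+\eta,
\end{equation}
where $\eta$ and $k$ have mean zero and satisfy Neumann conditions. An equilibrium is \emph{linearly unstable} if \eqref{eq:linear} has a nonzero smooth solution $e^{\lambda t}(\eta(x),k(x))$ with $\lambda>0$. The next lemma is standard; compare \cite[Section~2 and Appendix~A]{ChoiSeo}.

\begin{lemma}\label{lem:growth}
For every $\tau\ge0$, an equilibrium that is not semistable is linearly unstable.
\end{lemma}
\begin{proof}
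The Hessian of $\F$ on $\bar L^2\times\bar H^1$ is
\[
 \mathcal Q(\eta,k)=\int\Bigl(\frac{\eta^2}\rho-2\eta k+|\nabla k|^2+\alpha k^2\Bigr).
\]
For $\eta=\rho(\phi-M^{-1}\int\rho\phi)$ and $k=\phi-|\Omega|^{-1}\int\phi$ it equals $q(\phi)$. So it takes a negative value, necessarily at a pair with $\eta\ne0$.

Given $\eta$, let $\psi$ solve the Neumann problem $-\diver(\rho\nabla\psi)=\eta$, and put $N(\eta,k)=\int\rho|\nabla\psi|^2+\tau\int k^2$. The form $N$ is weakly sequentially continuous on $\bar L^2\times\bar H^1$. Since $\int\eta k=\int\rho\nabla\psi\cdot\nabla k$, the form $\mathcal Q+CN$ is coercive for large $C$. Therefore $\mathcal Q$ attains a negative minimum $-\lambda$ on $\{N=1\}$. A minimizer satisfies
\[
 \frac\eta\rho-k=-\lambda\psi+\mathrm{const},\qquad -\Delta k+\alpha k-\eta=-\lambda\tau k,\qquad\partial_\nu k=0,
\]
and is smooth by elliptic regularity. The first equation gives $\partial_\nu\eta=0$. Applying $\diver(\rho\nabla\,\cdot\,)$ to it and using $\nabla\rho=\rho\nabla c$ shows that $e^{\lambda t}(\eta,k)$ solves \eqref{eq:linear}.
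\end{proof}

\section{The shape of semistable equilibria on a ball}\label{sec:shape}

Rescaling a ball of radius $R$ to the unit ball replaces $\alpha$ by $R^2\alpha$ and $M$ by $R^{2-n}M$, and leaves $\tau$ unchanged. We therefore work on the unit ball $B\subset\R^n$, $n\ge2$. Write $x=r\omega$ with $\omega\in S=S^{n-1}$, and let $\nabla_S$ and $\Delta_S$ be the gradient and Laplacian in $\omega$. Throughout this section, $\rho=e^u$ is a \emph{nonconstant semistable} equilibrium on $B$.

\subsection{Axial symmetry}

The first lemma adapts the reflection method for convex nonlinearities of Pacella \cite{Pacella}; see also \cite{PacellaWeth}. The exclusion of radial solutions is in the spirit of Lopes \cite{Lopes}.

\begin{lemma}\label{lem:axial}
After a rotation, $u$ depends only on $r$ and $\omega_1$, and is nondecreasing in $\omega_1$. It is not radial.
\end{lemma}
\begin{proof}
For $e\in S$, let $\sigma_e$ be the reflection in $e^\perp$, let $B_e=\{x\in B:x\cdot e>0\}$, and put $w=u-u\circ\sigma_e$. Strict convexity of $f$ gives
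\[
 Lw=f(u)-f(u\circ\sigma_e)-f'(u)w\le0,
\]
with strict inequality where $w\ne0$. Also $\partial_\nu w=0$ on $\partial B$. Suppose that $w$ changes sign in $B_e$. Since $w$ is odd under $\sigma_e$, both functions $\phi_\pm=\max(w,0)\mathbf 1_{B_{\pm e}}\in H^1(B)$ are nonzero. They satisfy $Q(\phi_\pm)=\int\phi_\pm Lw<0$ and $Q(\phi_+,\phi_-)=0$, contrary to \eqref{eq:index}.

Thus $w$ has one sign in $B_e$. Put $m=\int xu$. Since $\int_{B_e}w\,(x\cdot e)=m\cdot e$, we have $w\ge0$ in $B_e$ whenever $m\cdot e\ge0$. Rotate so that $m=|m|e_1$. If $x\ne y$, $|x|=|y|$ and $x_1\ge y_1$, the choice $e=(x-y)/|x-y|$ gives $u(x)\ge u(y)$. This proves the symmetry and the monotonicity.

Suppose that $u$ is radial. Then $\phi=\partial_1u=u'(r)\omega_1$ solves $L\phi=0$, vanishes on $\partial B$, and has $\int\phi=\int\rho\phi=0$. Thus $q(\phi)=0$. Since $q\ge0$, it follows that $0=q(\phi,\psi)=\int_{\partial B}\psi\,\partial_\nu\phi$ for every $\psi\in H^1(B)$. Hence $u''(1)=u'(1)=0$, and so $f(u(1))=0$. Uniqueness for the radial ordinary differential equation makes $u$ constant, a contradiction.
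\end{proof}

\subsection{Absolute monotonicity in the angular variable}

Extend $u$ smoothly beyond $\overline B$ and average the extension over the orthogonal maps fixing $e_1$. Whitney's theorem on smooth even functions \cite{Whitney} then gives
\[
 u(x)=U(x_1,|x|^2),
\]
where $U(\xi,s)$ is smooth on a neighborhood of $\mathcal R=\{\xi^2\le s\le1\}$.

\begin{proposition}[Absolute monotonicity]\label{prop:absolute}
On $\mathcal R$ we have $\partial_\xi U>0$, and $\partial_\xi^kU\ge0$ for every $k\ge2$.
\end{proposition}
\begin{proof}
\emph{Step 1: differentiation raises the dimension.} On functions of $(\xi,s)=(y_1,|y|^2)$ with $y\in\R^N$, the Laplacian and the radial field are
\[
 \Delta_N=\partial_\xi^2+4\xi\partial_\xi\partial_s+4s\partial_s^2+2N\partial_s,\qquad y\cdot\nabla=\xi\partial_\xi+2s\partial_s.
\]
Thus $\partial_\xi\Delta_N=\Delta_{N+2}\partial_\xi$ and $\partial_\xi(y\cdot\nabla)=(y\cdot\nabla+1)\partial_\xi$. Regard $h_k=\partial_\xi^kU$ and $\rho=e^U$ as smooth functions on the closed unit ball of $\R^{n+2k}$. Differentiating \eqref{eq:stationary} $k$ times gives
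\begin{equation}\label{eq:hk}
 (-\Delta_{n+2k}+\alpha-\rho)h_k=g_k:=\partial_\xi^k(e^U)-e^Uh_k,\qquad \partial_\nu h_k+kh_k=0.
\end{equation}
Here $g_1=0$. For $k\ge2$, the function $g_k/\rho$ is a polynomial in $h_1,\dots,h_{k-1}$ with nonnegative coefficients.

By Lemma~\ref{lem:axial}, $h_1\ge0$ and $h_1\not\equiv0$. The strong maximum principle, Hopf's lemma and the Robin condition give $h_1>0$ on the closed ball.

\emph{Step 2: the Robin forms are positive.} Put $t=(|y|^2-y_1^2)^{1/2}$. Let $D$ be the half-disk $\{\xi^2+t^2<1,\ t>0\}$ and $\Gamma$ its circular boundary. On Lipschitz functions $F(\xi,t)$, the quadratic form of \eqref{eq:hk} is a positive multiple of
\[
 Q_k(F)=\int_D\bigl(|\nabla F|^2+(\alpha-\rho)F^2\bigr)t^{n+2k-2}+k\int_\Gamma F^2t^{n+2k-2}.
\]
Since $h_1$ is a positive solution of the homogeneous problem for $k=1$,
\[
 Q_1(F)=\int_Dh_1^2\,|\nabla(F/h_1)|^2\,t^n\ge0.
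\]
Expand $|\nabla(t^{k-1}F)|^2$ and integrate the cross term by parts in $t$. The $t$-component of the normal on $\Gamma$ is $t$, so
\begin{equation}\label{eq:Qk}
 Q_k(F)=Q_1(t^{k-1}F)+(k-1)(n+k-2)\int_DF^2t^{n+2k-4}.
\end{equation}
Hence $Q_k(F)>0$ for $k\ge2$ and $F\not\equiv0$.

\emph{Step 3: induction.} Let $k\ge2$ and assume $h_1,\dots,h_{k-1}\ge0$, so that $g_k\ge0$. Testing \eqref{eq:hk} with $F=\max(-h_k,0)$ gives $Q_k(F)=-\int_Dg_kF\,t^{n+2k-2}\le0$. By Step~2, $F=0$.
\end{proof}

The next lemma uses the boundary identity of Casten--Holland and Matano \cite{CH,Matano}.

\begin{lemma}\label{lem:Dirichlet}
We have $Q\ge0$ on $H^1_0(B)$.
\end{lemma}
\begin{proof}
Each derivative $\partial_ju$ solves $L\partial_ju=0$. Since $|\nabla u|^2=u_r^2+r^{-2}|\nabla_Su|^2$ and $u_r=0$ on $\partial B$,
\[
 \sum_{j=1}^nQ(\partial_ju)=\frac12\int_{\partial B}\partial_r|\nabla u|^2=-\int_{\partial B}|\nabla_Su|^2.
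\]
This is negative because $\partial_\xi U>0$. Choose $j$ with $Q(\partial_ju)<0$. Every $\phi\in H^1_0(B)$ satisfies $Q(\partial_ju,\phi)=0$. If $Q(\phi)<0$, these two functions would span a negative plane, contrary to \eqref{eq:index}.
\end{proof}

\subsection{Outward monotonicity of the harmonic coefficients}

For $\ell\ge0$, let $Y_\ell$ be the spherical harmonic of degree $\ell$ that depends only on $\omega_1$, has unit norm in $L^2(S)$, and is positive at $e_1$. It satisfies $-\Delta_SY_\ell=\Lambda_\ell Y_\ell$ with $\Lambda_\ell=\ell(\ell+n-2)$. A function $g$ of $(r,\omega_1)$ has the expansion
\[
 g=\sum_{\ell\ge0}g_\ell(r)Y_\ell,\qquad g_\ell(r)=\int_Sg(r\omega)Y_\ell(\omega)\,d\omega.
\]
We need two classical facts. Rodrigues' formula gives constants $c_\ell>0$ such that, for smooth $G$,
\begin{equation}\label{eq:Rodrigues}
 \int_SG(\omega_1)Y_\ell\,d\omega=c_\ell\int_{-1}^1G^{(\ell)}(z)(1-z^2)^{\ell+(n-3)/2}\,dz.
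\end{equation}
Moreover,
\begin{equation}\label{eq:triple}
 \int_SY_jY_\ell Y_m\,d\omega\ge0\qquad(j,\ell,m\ge0).
\end{equation}
Indeed, a zonal polynomial is a positive definite kernel on $S$ exactly when its coefficients are nonnegative \cite{Schoenberg}, and a product of positive definite kernels is positive definite.

\begin{theorem}[Outward monotonicity]\label{thm:outward}
For every $\ell\ge0$, the coefficient $\rho_\ell$ is nonnegative and nondecreasing on $[0,1]$. Moreover, $\rho_1>0$ on $(0,1]$ and $\rho_0$ is not constant. Consequently,
\begin{equation}\label{eq:Chebyshev}
 \int_B(\rho-\bar\rho)\,g(r)\ge0
\end{equation}
for every continuous nondecreasing $g$, with strict inequality if $g$ is strictly increasing.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:absolute}, $e^U$ and all its $\xi$-derivatives are nonnegative. Apply \eqref{eq:Rodrigues} to $G(z)=U(rz,r^2)$ and to $e^G$. This gives
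\begin{equation}\label{eq:coefficients}
 u_\ell\ge0\quad(\ell\ge1),\qquad\rho_\ell\ge0\quad(\ell\ge0),\qquad\rho_1(r)>0\quad(r>0).
\end{equation}

Let $w=u_r$. This function is bounded, and its coefficients $w_\ell=u_\ell'$ are smooth on $[0,1]$, with $w_\ell(1)=0$. Since $\nabla u(0)$ is a positive multiple of $e_1$, we have $w_1(0)>0$, and $w_\ell(0)=0$ for $\ell\ne1$. Project \eqref{eq:stationary} onto $Y_\ell$ and differentiate in $r$:
\begin{equation}\label{eq:wl}
 -w_\ell''-\frac{n-1}rw_\ell'+\Bigl(\frac{\Lambda_\ell+n-1}{r^2}+\alpha\Bigr)w_\ell
 =(\rho w)_\ell+\frac{2\Lambda_\ell u_\ell}{r^3}\ge(\rho w)_\ell.
\end{equation}

We split $w$ according to the signs of its coefficients. Put $w_\ell^\pm=\max(\pm w_\ell,0)$ and
\[
 w_\pm=\sum_{\ell\ge0}w_\ell^\pm(r)Y_\ell\in L^2(B),\qquad w=w_+-w_-.
\]
This is the decomposition with respect to a self-dual cone that is familiar from Perron--Frobenius theory in Hilbert space; compare \cite{Faris}. By \eqref{eq:triple} and \eqref{eq:coefficients},
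\begin{equation}\label{eq:cross}
 \int_B\rho\,w_+w_-\ge0.
\end{equation}
This is immediate for the partial sums of $w_\pm$, and it passes to the $L^2$ limit because $\rho$ is bounded.

Each $w_\ell^-$ is Lipschitz and vanishes at $r=0$ and $r=1$. Multiply \eqref{eq:wl} by $-w_\ell^-r^{n-1}$, integrate by parts, and sum over $\ell$. Using \eqref{eq:cross}, we obtain
\[
 \sum_{\ell\ge0}\int_0^1\Bigl\{|(w_\ell^-)'|^2+\Bigl(\frac{\Lambda_\ell+n-1}{r^2}+\alpha\Bigr)|w_\ell^-|^2\Bigr\}r^{n-1}dr
 \le-\int_B\rho\,ww_-\le\int_B\rho\,w_-^2.
\]
The left-hand side is thus finite, so the series for $w_-$ converges in $H^1_0(B)$. The inequality now reads
\[
 Q(w_-)+(n-1)\int_B\frac{w_-^2}{r^2}\le0.
\]
Lemma~\ref{lem:Dirichlet} gives $w_-=0$. Hence $w_\ell\ge0$ for all $\ell$.

It follows from \eqref{eq:triple} that $\rho_\ell'=(\rho w)_\ell\ge0$. Since $Y_0$ is a positive constant,
\[
 \rho_0'=Y_0\sum_{\ell\ge0}\rho_\ell w_\ell\ge Y_0\,\rho_1w_1>0\qquad\text{for small }r>0.
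\]
The spherical average of $\rho$ is $Y_0\rho_0$. So \eqref{eq:Chebyshev} and its strict form are Chebyshev's integral inequality for the measure $r^{n-1}dr$.
\end{proof}

\section{The instability threshold of the ball}\label{sec:threshold}

Write $\mu=\mu_1(B)$. Its eigenspace is spanned by $J(r)\omega_j$, $1\le j\le n$, where $J$ is a multiple of $r^{1-n/2}J_{n/2}(\sqrt\mu\,r)$. We normalize by $J(1)=1$. Then $J(0)=0$, $J'(1)=0$, and $J$ is strictly increasing on $[0,1]$; see \cite{Weinberger}.

\subsection{Conformal fields of the spheres}

\begin{theorem}[Instability in dimensions $n\ge3$]\label{thm:threshold}
If $n\ge3$, every nonconstant semistable equilibrium on $B$ has $\bar\rho<\alpha+\mu$.
\end{theorem}
\begin{proof}
Orient $u$ as in Lemma~\ref{lem:axial}. For $1\le j\le n$ put
\[
 W_ju=\nabla_S\omega_j\cdot\nabla_Su=r\,\partial_ju-x_ju_r.
\]
This function is Lipschitz on $\overline B$ and smooth away from the origin, with second derivatives of size $O(1/r)$. It satisfies the Neumann condition because $W_j$ commutes with $\partial_r$. Hence $Q(W_ju,\psi)=\int\psi\,L(W_ju)$ for every Lipschitz $\psi$.

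On $S$ we have $\nabla_S^2\omega_j=-\omega_jg_S$, $\Delta_S\omega_j=-(n-1)\omega_j$, and $\mathrm{Ric}=(n-2)g_S$. Bochner's formula gives
\[
 \Delta_S(W_ju)=W_j(\Delta_Su)+(n-3)W_ju-2\omega_j\Delta_Su.
\]
Applying $W_j$ to \eqref{eq:stationary}, we find
\begin{equation}\label{eq:LW}
 L(W_ju)=\frac{2\omega_j\Delta_Su-(n-3)W_ju}{r^2}.
\end{equation}
Since $\sum_j\omega_jW_ju=0$ and $\sum_j(W_ju)^2=|\nabla_Su|^2$, it follows that
\[
 \sum_jQ(W_ju)=-(n-3)\int\frac{|\nabla_Su|^2}{r^2},\qquad
 \sum_jQ(W_ju,J\omega_j)=2\int\frac{J\,\Delta_Su}{r^2}=0.
\]
The eigenvalue equation gives $\sum_jQ(J\omega_j)=\int(\mu+\alpha-\rho)J^2$.

We next impose the mass constraint. Integration by parts on each sphere yields
\[
 \int\rho\,W_ju=\int\nabla_S\omega_j\cdot\nabla_S\rho=(n-1)\int\rho\,\omega_j.
\]
Because $\rho_1>0$, we may define
\[
 a=\frac{(n-1)\int\rho\,\omega_1}{\int\rho J\omega_1}>0,\qquad \phi_j=W_ju-aJ\omega_j.
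\]
Then $\int\rho\phi_1=0$ by the choice of $a$, and $\int\rho\phi_j=0$ for $j\ge2$ by symmetry. Thus \eqref{eq:index} gives
\begin{equation}\label{eq:trace}
 0\le\sum_jQ(\phi_j)=-(n-3)\int\frac{|\nabla_Su|^2}{r^2}+a^2(\alpha+\mu-\bar\rho)\int J^2-a^2\int(\rho-\bar\rho)J^2.
\end{equation}
The first term is nonpositive, and the last integral is positive by Theorem~\ref{thm:outward}. Therefore $\alpha+\mu-\bar\rho>0$.
\end{proof}

\subsection{Large disks}

For $n=2$ the first term in \eqref{eq:trace} is positive. We instead use a test function that couples the first two angular modes.

\begin{theorem}[Instability on large disks]\label{thm:disk}
If $n=2$ and $\alpha\ge76$, every nonconstant semistable equilibrium on $B$ has $\bar\rho<\alpha+\mu$.
\end{theorem}
\begin{proof}
Suppose that $\bar\rho\ge\alpha+\mu$. Here $3<\mu<4$, so $\bar\rho>79$. Use polar coordinates with $\omega_1=\cos\theta$, and put
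\[
 P=\int\rho J\cos\theta>0.
\]
Bessel's equation reads $(rJ')'+(\mu r-r^{-1})J=0$. It gives $(r^3(J/r)')'=-\mu r^2J\le0$, so $J/r$ is nonincreasing. Multiplying the equation by $rJ'$ and integrating evaluates $\int J^2$. We obtain
\begin{equation}\label{eq:Bessel}
 r\le J\le1,\qquad\int_BJ^2=\pi(1-\mu^{-1})<\frac{3\pi}4.
\end{equation}

\emph{Step 1: an upper bound for $P$.} Let $\zeta=(1+J\cos\theta)/2\in[0,1]$. By Hersch's lemma \cite{Hersch}, every finite nonatomic measure on $S^2$ has a M\"obius image with center of mass zero. Composing with inverse stereographic projection, we get a conformal embedding $\Phi:B\to S^2$ with $\int\rho\zeta\Phi=0$. Its Dirichlet integral is twice the area of its image, hence at most $8\pi$. Summing \eqref{eq:index} over the three components of $\zeta\Phi$ gives
\[
 \int(\rho-\alpha)\zeta^2\le\int|\nabla\zeta|^2+8\pi.
\]
Since $\bar\rho-\alpha\ge\mu$ and $\mu\int\zeta^2-\int|\nabla\zeta|^2=\mu\pi/4>0$, we have $\int(\rho-\bar\rho)\zeta^2\le8\pi$. On the other hand,
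\[
 \zeta^2=\frac14+\frac{J\cos\theta}2+\frac{J^2}8+\frac{J^2\cos2\theta}8,
\]
so Theorem~\ref{thm:outward} gives $\int(\rho-\bar\rho)\zeta^2\ge P/2$. Hence $P\le16\pi$.

\emph{Step 2: coupling two modes.} For $b\ge0$ let $\Psi=Je^{i\theta}+b\,rJe^{2i\theta}$, which has mean zero. Testing Bessel's equation with $r^2J$ gives $\int_B\bigl(|(rJ)'|^2+J^2-\mu r^2J^2\bigr)=\int_BJ^2$. Therefore
\begin{equation}\label{eq:two1}
 \int\bigl(|\nabla\Psi|^2-\mu|\Psi|^2\bigr)=4b^2\int J^2\le3\pi b^2.
\end{equation}
Next, $|\Psi|^2=J^2(1+b^2r^2)+2b\,rJ^2\cos\theta$. By \eqref{eq:Chebyshev}, $\rho_1\ge0$ and $J\ge r$,
\begin{equation}\label{eq:two2}
 \int(\rho-\bar\rho)|\Psi|^2\ge2b\int\rho\,r^2J\cos\theta\ge bP.
\end{equation}
The last step is Chebyshev's inequality: $\rho_1J$ and $r^2$ are nondecreasing, and $r^2$ has average $1/2$ on $B$. Finally, $\rho$ is nonincreasing in $\theta\in[0,\pi]$, so
\[
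 \int_0^\pi\rho\,(\cos\theta-\cos2\theta)\,d\theta=-\int_0^\pi\rho_\theta\sin\theta\,(1-\cos\theta)\,d\theta\ge0.
\]
Thus $0\le\rho_2\le\rho_1$, and $|\int\rho\Psi|\le(1+b)P$.

\emph{Step 3: conclusion.} Combine this bound with \eqref{eq:two1}, \eqref{eq:two2} and $\alpha-\rho\le-\mu-(\rho-\bar\rho)$. With $\sigma=P/\pi\in(0,16]$ and $M=\pi\bar\rho$, we get
\[
 0\le\frac{q(\operatorname{Re}\Psi)+q(\operatorname{Im}\Psi)}\pi\le3b^2-b\sigma+\frac{(1+b)^2\sigma^2}{\bar\rho}.
\]
If $\sigma\le6$, the choice $b=\sigma/6$ gives $\bar\rho\le48$. If $6\le\sigma\le16$, the choice $b=1$ gives $\bar\rho\le4\sigma^2/(\sigma-3)\le1024/13<79$. Both bounds contradict $\bar\rho>79$.
\end{proof}

\section{Arbitrary masses and other domains}\label{sec:patterns}

\subsection{Rotations and a fourth-moment inequality}

If an equilibrium breaks a symmetry of the domain, its first derivative along that symmetry is a neutral direction of $q$. We test $q$ with the second derivative and with the square of the first.

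\begin{proposition}[Fourth-moment inequality]\label{prop:moment}
Let $Z$ be a Killing field tangent to $\partial\Omega$, let $\rho=e^u$ be an equilibrium, and put $\phi=Zu$. For every $t\in\R$,
\begin{equation}\label{eq:moment-identity}
 \begin{aligned}
 q(Z\phi-t\phi^2)={}&-\Bigl(\frac13+2t\Bigr)\int\rho\phi^4+\frac{t^2}3\int(\rho-\alpha)\phi^4\\
 &+\frac{(1+t)^2}M\Bigl(\int\rho\phi^2\Bigr)^2-\frac{\alpha t^2}{|\Omega|}\Bigl(\int\phi^2\Bigr)^2.
 \end{aligned}
\end{equation}
In particular, if the equilibrium is semistable, then
\begin{equation}\label{eq:moment}
 M\int\rho\phi^4\le\frac95\Bigl(\int\rho\phi^2\Bigr)^2.
\end{equation}
\end{proposition}
\begin{proof}
The flow of $Z$ maps solutions of \eqref{eq:stationary} to solutions. So $\phi$ and $\psi=Z\phi$ satisfy the Neumann condition, and
\[
 L\phi=0,\qquad L\psi=\rho\phi^2.
\]
We have $\int Zg=0$ for every smooth $g$. Taking $g=\phi$, $\rho\phi$ and $\rho\phi^3$, and using $Z\rho=\rho\phi$, gives
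\[
 \int\psi=0,\qquad\int\rho\psi=-\int\rho\phi^2,\qquad\int\rho\phi^2\psi=-\frac13\int\rho\phi^4.
\]
Testing $L\phi=0$ with $\phi^3$ gives $3\int\phi^2|\nabla\phi|^2=\int(\rho-\alpha)\phi^4$. Therefore
\[
 Q(\psi)=-\frac13\int\rho\phi^4,\qquad Q(\psi,\phi^2)=\int\rho\phi^4,\qquad Q(\phi^2)=\frac13\int(\rho-\alpha)\phi^4.
\]
Substitution in \eqref{eq:q} proves \eqref{eq:moment-identity}. For $t=1/2$, we discard the two nonpositive terms containing $\alpha$ and obtain
\[
 q\bigl(\psi-\tfrac12\phi^2\bigr)\le-\frac54\int\rho\phi^4+\frac9{4M}\Bigl(\int\rho\phi^2\Bigr)^2.
\]
This gives \eqref{eq:moment}.
\end{proof}

\begin{theorem}[Rigidity in dimensions $n\ge4$]\label{thm:rigidity}
If $n\ge4$, every semistable equilibrium on $B$ is constant, for all $M>0$ and $\alpha\ge0$.
\end{theorem}
\begin{proof}
Suppose that $u$ is nonconstant and semistable, oriented as in Section~\ref{sec:shape}. Take $Z=x_2\partial_1-x_1\partial_2$. Write $x=(x_1,x')$ and $\vartheta=x'/|x'|\in S^{n-2}$. Then
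\begin{equation}\label{eq:Zu}
 \phi=Zu=x_2\,\partial_\xi U=A\,\vartheta_1,\qquad A=|x'|\,\partial_\xi U(x_1,|x|^2).
\end{equation}
Neither $A$ nor $\rho$ depends on $\vartheta$. The averages of $\vartheta_1^2$ and $\vartheta_1^4$ over $S^{n-2}$ are $1/(n-1)$ and $3/(n^2-1)$. Hence
\[
 \frac{M\int\rho\phi^4}{(\int\rho\phi^2)^2}=\frac{3(n-1)}{n+1}\cdot\frac{M\int\rho A^4}{(\int\rho A^2)^2}>\frac{3(n-1)}{n+1}\ge\frac95.
\]
The strict inequality is Cauchy--Schwarz, since $A$ vanishes on the axis and is positive elsewhere. This contradicts \eqref{eq:moment}.
\end{proof}

In lower dimensions the same identity excludes equilibria with density close to $\alpha$.

\begin{lemma}\label{lem:flat}
There is $\eps_0>0$ such that, for $n\in\{2,3\}$ and any $\alpha\ge0$, no nonconstant semistable equilibrium on $B$ satisfies $\|\rho-\alpha\|_\infty\le\eps_0\alpha$.
\end{lemma}
\begin{proof}
Let $u$ be nonconstant and semistable, and let $\phi$ be as in \eqref{eq:Zu}. Put
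\[
 I=\int\phi^4>0,\qquad m=\frac1{|B|}\int\phi^2,\qquad K=m^2|B|.
\]
We claim that $K\le\frac{24}{25}I$. For $n=3$, averaging over $\vartheta\in S^1$ as above gives $K\le\frac23I$.

For $n=2$ we have $\phi=r\sin\theta\,\partial_\xi U$, and $\partial_\xi U$ is positive and nonincreasing in $\theta\in[0,\pi]$ by Proposition~\ref{prop:absolute}. If $\pi/2\le\theta\le2\pi/3$, then $0\le\sin(\theta+\pi/3)\le\frac12\sin\theta$. So the numbers $a=\phi(r,\theta)^2$ and $b=\phi(r,\theta+\pi/3)^2$ satisfy $4b\le a$. This gives $3m\le(a-m)-4(b-m)$, and hence
\[
 9m^2\le17\bigl((a-m)^2+(b-m)^2\bigr).
\]
The sector $\pi/2\le\theta\le2\pi/3$ has area $|B|/12$ and does not overlap its rotation by $\pi/3$. Integrating over it yields
\[
 I-K=\int(\phi^2-m)^2\ge\frac3{68}K\ge\frac K{24},
\]
which proves the claim.

Now suppose that $\|\rho-\alpha\|_\infty\le\eps\alpha$ with $\eps\le1/2$. Then $\alpha>0$, and \eqref{eq:moment-identity} with $t=12$ gives
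\[
 \frac1\alpha\,q(Z\phi-12\phi^2)\le-\Bigl(\frac13+24\Bigr)I+25K+C\eps I\le\Bigl(C\eps-\frac13\Bigr)I,
\]
where $C$ is an absolute constant. This is negative for small $\eps$.
\end{proof}

\subsection{Stable equilibria of high density on a general domain}

At high density, a peak occupies a small region, and the rest of the domain acts as a reservoir of mass. The constraint that could stabilize the peak then disappears in the rescaled limit.

\begin{proposition}\label{prop:reservoir}
Let $\Omega\subset\R^n$ be a smooth bounded connected domain with $2\le n\le5$, and let $\eps>0$. There is $C=C(\Omega,\eps)$ such that, under \eqref{eq:large}, every nonconstant semistable equilibrium satisfies $\|\rho-\alpha\|_\infty\le\eps\alpha$.
\end{proposition}
\begin{proof}
Suppose not. Then there are nonconstant semistable equilibria $\rho_j=e^{u_j}$, with parameters $\alpha_j,M_j$, such that $\|\rho_j-\alpha_j\|_\infty>\eps\alpha_j$. Moreover $M_j\to\infty$ if $n=2$, and $M_j+\alpha_j\to\infty$ if $n\ge3$. We pass to subsequences freely.

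\emph{Step 1: rescale at a maximum.} Let $\lambda_j=\rho_j(x_j)=\max\rho_j$, and set
\[
 v_j(y)=u_j(x_j+\lambda_j^{-1/2}y)-\log\lambda_j\le0\qquad\text{on }\Omega_j=\lambda_j^{1/2}(\Omega-x_j).
\]
Then $v_j(0)=0$, $\partial_\nu v_j=0$, and
\[
 -\Delta v_j=F_j(v_j),\qquad F_j(s)=e^s-a_js-b_j,\qquad a_j=\alpha_j/\lambda_j,
\]
for some $b_j\in\R$. Let $s_j=\min v_j<0$. At an extremum of $v_j$ the gradient vanishes and the Hessian is semidefinite. By the Neumann condition this is also true on the boundary. Hence $F_j(0)\ge0\ge F_j(s_j)$, that is,
\begin{equation}\label{eq:extrema}
 e^{s_j}\le a_js_j+b_j\le a_jv_j+b_j\le b_j\le1.
\end{equation}
It follows that $|\Delta v_j|\le1$ and
\begin{equation}\label{eq:aj}
 a_j\le\frac{1-e^{s_j}}{|s_j|}<1.
\end{equation}
Thus $\lambda_j\ge\max(\alpha_j,M_j/|\Omega|)\to\infty$. Let $a_j\to a$ and $b_j\to b$, with $a,b\in[0,1]$. If $a=1$, then \eqref{eq:aj} forces $s_j\to0$, so $\rho_j/\alpha_j\to1$ uniformly. This is excluded, and therefore $a<1$.

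Apply the Harnack inequality, in the interior and at the Neumann boundary, to $-v_j\ge0$. It gives local uniform bounds for $v_j$. By elliptic estimates, $v_j$ converges locally in $C^2$ on $\R^n$ or on a closed half-space. In the second case the limit satisfies the Neumann condition, and we extend it by even reflection. We obtain a classical solution of
\begin{equation}\label{eq:limit}
 -\Delta v=F(v):=e^v-av-b\quad\text{in }\R^n,\qquad v\le0=v(0).
\end{equation}

\emph{Step 2: the limit is stable without a constraint.} Put $m_j=\int_{\Omega_j}e^{v_j}=\lambda_j^{(n-2)/2}M_j$. We claim that $m_j\to\infty$. For $n=2$ this is the hypothesis. For $n\ge3$, by Fatou's lemma it suffices to show that $\int_{\R^n}e^v=\infty$.

If $a>0$, then $v\ge-1/a$ by \eqref{eq:aj}, and the integral diverges. Suppose that $a=0$ and $e^v\in L^1$. The Newtonian potential $V$ of $e^v\in L^1\cap L^\infty$ is bounded. So $v-V$ is bounded above, and $\Delta(v-V)=b\ge0$. Taking spherical means gives $b=0$, and Liouville's theorem makes $v-V$ constant. Then $v$ is bounded, which contradicts $e^v\in L^1$. This proves the claim.

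In the rescaled variables, semistability implies
\[
 \int_{\Omega_j}\bigl(|\nabla\zeta|^2-F_j'(v_j)\zeta^2\bigr)+\frac1{m_j}\Bigl(\int_{\Omega_j}e^{v_j}\zeta\Bigr)^2\ge0
\]
for every Lipschitz $\zeta$ with compact support in $\R^n$. The last term tends to zero. In the half-space case we add the limiting inequalities for $\zeta$ and for its reflection. In either case,
\begin{equation}\label{eq:entire-stable}
 \int_{\R^n}F'(v)\zeta^2\le\int_{\R^n}|\nabla\zeta|^2.
\end{equation}

\emph{Step 3: no such limit exists.} Farina \cite{Farina} proved that $-\Delta v=e^v$ has no $C^2$ solution on $\R^n$ satisfying \eqref{eq:entire-stable} when $2\le n\le9$. This excludes $a=b=0$.

In the remaining cases there is $s<0$ with $F(s)\le0$. If $a=0<b$, take $s<\log b$. If $a>0$, then $s_j$ is bounded, and its limit $s_\infty\le0$ satisfies $F(s_\infty)\le0$. If $s_\infty<0$, take $s=s_\infty$. If $s_\infty=0$, take $s$ slightly negative and use $F'(0)=1-a>0$.

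Let $w=\max(v-s,0)$, so that $w(0)>0$. Insert $\zeta w$ in \eqref{eq:entire-stable} and test \eqref{eq:limit} with $\zeta^2w$. This gives
\[
 \int_{\R^n}\bigl(F'(v)w-F(v)\bigr)w\zeta^2\le\int_{\R^n}w^2|\nabla\zeta|^2.
\]
Where $w>0$, we have
\[
 F'(v)w-F(v)=-F(s)+\int_s^v(\sigma-s)e^\sigma\,d\sigma\ge\frac{e^s}2w^2.
\]
Take $\zeta=\chi^3$, where $\chi$ is a standard cutoff between the balls of radii $\varrho$ and $2\varrho$. H\"older's inequality yields
\[
 \int_{\R^n}w^3\chi^6\le C\int_{\R^n}|\nabla\chi|^6\le C\varrho^{n-6}.
\]
Letting $\varrho\to\infty$ gives $w\equiv0$, a contradiction.
\end{proof}

\section{The semiflow and its bounded trajectories}\label{sec:semiflow}

In this section and the next, $\Omega$ is any smooth bounded connected domain, and $n\ge2$, $M>0$ and $\alpha,\tau\ge0$ are arbitrary.

\subsection{Local theory}

For $\tau>0$, \eqref{eq:KS} is a semilinear equation in $L^p\times W^{1,p}$. Its principal part is a diagonal sectorial operator, whose fractional power space of order $1/2$ consists of the pairs in $W^{1,p}\times W^{2,p}$ with $\partial_\nu c=0$. Since $p>n$, the remaining terms define a bounded quadratic map from this space to $L^p\times W^{1,p}$. For $\tau=0$ the same holds for the density equation alone.

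The theory of \cite[Chapter~3]{Henry} gives a local semiflow $S_t$ on $X$. Each $S_t$ is $C^1$ on its open domain, solutions are smooth for $t>0$, and the density stays positive by the maximum principle. The derivative $DS_t(x):E\to E$ is the solution operator of \eqref{eq:linear}, and it is compact for $t>0$.

A bound on $\|\rho\|_\infty$ gives a bound on $\|\nabla c\|_\infty$. H\"older estimates for equations in divergence form, followed by Schauder estimates, then bound all derivatives of $\rho$ and $c$ away from $t=0$. Hence a solution with bounded density is global, and its orbit for $t\ge1$ is precompact in every $C^k(\overline\Omega)$. The Harnack inequality and conservation of mass also bound its density below by a positive constant.

\subsection{Dense range of the linearized flow}

We use the following form of backward uniqueness \cite{Ghidaglia}, proved in \cite[Lemma~5.1]{ChoiSeo}. Let $\mathcal A$ be a positive self-adjoint operator on a Hilbert space $\mathcal H$. Suppose that
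\[
 z\in C([0,T];\mathcal H)\cap H^1_{\rm loc}((0,T);\mathcal H)\cap L^2_{\rm loc}((0,T);D(\mathcal A))
\]
solves $z'+\mathcal Az=\mathcal B(t)z$, where $\|\mathcal B(t)z\|\le C\|\mathcal A^{1/2}z\|$. If $z(T)=0$, then $z\equiv0$.

For $\tau>0$, the term $\diver(\rho\nabla k)$ in \eqref{eq:linear} has second order. It becomes a lower-order term when the chemical is measured with one more derivative than the density.

\begin{proposition}\label{prop:dense}
For $x\in X$ and $0<T<T_{\max}(x)$, the operator $DS_T(x)$ has dense range in $E$.
\end{proposition}
\begin{proof}
Let $\tau>0$. Take $\mathcal H=\bar L^2\times\bar H^1$, with squared norm $\|\eta\|_2^2+\|\nabla k\|_2^2$. Let $\mathcal A=\operatorname{diag}(-\Delta,(\alpha-\Delta)/\tau)$ with Neumann conditions, and put $\mathcal V=D(\mathcal A^{1/2})$. With $\mathcal H$ as pivot space, $\mathcal V^*=(\bar H^1)^*\times\bar L^2$. Equation \eqref{eq:linear} reads
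\[
 w'+\mathcal Aw=\mathcal K(t)w,\qquad\mathcal K(t)(\eta,k)=\bigl(-\diver(\eta\nabla c+\rho\nabla k),\ \eta/\tau\bigr).
\]
Since $\rho$ and $\nabla c$ are continuous on $\overline\Omega\times[0,T]$, the operators $\mathcal K(t):\mathcal H\to\mathcal V^*$ are bounded and depend continuously on $t$. For $\tau=0$ the same is true with $\mathcal H=\bar L^2$, $\mathcal A=-\Delta$ and $k=(\alpha-\Delta)^{-1}\eta$.

The variational theory of parabolic equations gives evolution operators $\mathcal U(t,s)$ on $\mathcal H$, and $\mathcal U(T,0)$ extends $DS_T(x)$. Fix $0<s<T$ and $z_0\in\mathcal H$. The function $z(t)=\mathcal U(s,s-t)^*z_0$ belongs to $C([0,s];\mathcal H)\cap L^2(0,s;\mathcal V)$ and solves
\[
 z'+\mathcal Az=\mathcal K(s-t)^*z,\qquad\|\mathcal K(s-t)^*z\|_{\mathcal H}\le C\|\mathcal A^{1/2}z\|_{\mathcal H}.
\]
The right-hand side lies in $L^2(0,s;\mathcal H)$, so $z$ has the regularity required for backward uniqueness. Hence $\mathcal U(s,0)^*$ is injective. Since $E$ is dense in $\mathcal H$, so is $\mathcal U(s,0)E$.

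The coefficients are smooth on $[s,T]$, so $\mathcal U(T,s)$ maps $\mathcal H$ boundedly into $E$. The closure of $\mathcal U(T,0)E$ in $E$ therefore contains $\mathcal U(T,s)w$ for every $w\in E$. As $s\uparrow T$, these vectors converge to $w$ in $E$.
\end{proof}

\subsection{Convergence of bounded trajectories}

For the fully parabolic system with decay, convergence of bounded solutions is due to Feireisl, Lauren\c cot and Petzeltov\'a \cite{FLP}. The planar case $\alpha=\tau=0$ is treated in \cite[Section~5]{ChoiSeo}. We give a proof covering all our parameters. For $c$ of mean zero, put
\[
 \rho_c=\frac{Me^c}{\int e^c},\qquad\mathcal J(c)=\frac12\int\bigl(|\nabla c|^2+\alpha c^2\bigr)-M\log\int e^c.
\]
On $\mathcal Z=\{c\in W^{2,p}:\partial_\nu c=0,\ \int c=0\}$, the $L^2$ gradient of $\mathcal J$ is $\mathcal J'(c)=-\Delta c+\alpha c-\rho_c+\bar\rho$.

\begin{lemma}[\L ojasiewicz--Simon inequality]\label{lem:LS}
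If $c_*\in\mathcal Z$ and $\mathcal J'(c_*)=0$, there are $C>0$ and $\theta\in(0,\frac12]$ such that
\[
 |\mathcal J(c)-\mathcal J(c_*)|^{1-\theta}\le C\|\mathcal J'(c)\|_2
\]
for all $c$ in a neighborhood of $c_*$ in $\mathcal Z$.
\end{lemma}

The proof is in Appendix~\ref{app:LS}.

\begin{proposition}\label{prop:convergence}
For every $x\in\B$, the trajectory $S_tx$ converges in $X$ to an equilibrium.
\end{proposition}
\begin{proof}
The orbit is precompact, so $\F$ is bounded below on it and $\int_1^\infty\mathcal D\,dt<\infty$. Choose $t_j\to\infty$ such that $\mathcal D(t_j)\to0$ and the solution converges smoothly along $t_j$. The limit $(\rho_*,c_*)$ is an equilibrium, and $e(t)=\F(\rho(t),c(t))-\F(\rho_*,c_*)$ decreases to zero. If $e$ vanishes at a finite time, the solution is stationary from then on. So assume $e>0$.

We have the identities
\[
 \F(\rho,c)=\mathcal J(c)+\int\rho\log\frac\rho{\rho_c}+M\log M,\qquad\mathcal J'(c)=\rho-\rho_c-\tau c_t.
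\]
For $t\ge1$, the densities $\rho$ and $\rho_c$ have equal mass and uniform positive upper and lower bounds. The Poincar\'e inequality applied to $\rho/\rho_c$ gives $\|\rho-\rho_c\|_2^2\le C\mathcal D$. Consequently,
\[
 0\le\int\rho\log\frac\rho{\rho_c}\le\int\frac{(\rho-\rho_c)^2}{\rho_c}\le C\mathcal D,\qquad\|\mathcal J'(c)\|_2\le C\sqrt{\mathcal D}.
\]
Since $\mathcal D$ is bounded, Lemma~\ref{lem:LS} yields $e^{1-\theta}\le C\sqrt{\mathcal D}$ while the solution is near $(\rho_*,c_*)$ in $X$. At such times,
\begin{equation}\label{eq:length}
 \|\rho_t\|_{(H^1)^*}+\tau\|c_t\|_2\le C\sqrt{\mathcal D}\le-C\frac d{dt}e^\theta.
\end{equation}

On the compact closure of the orbit, the weak norm on the left of \eqref{eq:length} induces the topology of $X$. So \eqref{eq:length} holds in a ball of some radius $\delta>0$ around $(\rho_*,c_*)$ for that norm. For large $j$, the distance at time $t_j$ plus $Ce(t_j)^\theta$ is less than $\delta$. Integrating \eqref{eq:length} shows that the solution never leaves this ball after $t_j$ and has finite length in the weak norm. It therefore converges to $(\rho_*,c_*)$, and by compactness it converges in $X$.
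\end{proof}

\section{From instability to thin basins of attraction}\label{sec:thin}

Trajectories that stay near an unstable equilibrium satisfy a cone condition. Dense range carries this condition back to the initial time, as in the construction of global stable manifolds in \cite[Chapter~6]{Henry}. Separability then lets us treat all unstable equilibria together, whether or not they form a compact set.

\begin{theorem}\label{thm:thin}
The set of $x\in X$ whose trajectory converges to a linearly unstable equilibrium is thin.
\end{theorem}
\begin{proof}
\emph{Step 1: the cone condition.} Let $x_*$ be a linearly unstable equilibrium. The compact operator $\mathcal T=DS_1(x_*)$ has an eigenvalue greater than one. Write $E=E^u\oplus E^{cs}$ for its spectral splitting, where $E^u\ne\{0\}$ corresponds to the finitely many eigenvalues outside the closed unit disk. Choose $\gamma_+>\gamma_->1$ and an equivalent norm $\|w\|=\max(\|w^u\|,\|w^{cs}\|)$ such that
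\[
 \|\mathcal Tw^u\|\ge\gamma_+\|w^u\|,\qquad\|\mathcal Tw^{cs}\|\le\gamma_-\|w^{cs}\|.
\]
Let $V$ be an open ball around $x_*$ on which $S_1$ is defined and $\|DS_1-\mathcal T\|\le(\gamma_+-\gamma_-)/2$. Put $\gamma=(\gamma_++\gamma_-)/2>1$, and consider the open cone
\[
 \mathcal C=\{w\in E:\|w^u\|>\|w^{cs}\|\}.
\]
If $x,y\in V$ and $w=x-y\in\mathcal C$, then $\tilde w=S_1x-S_1y$ satisfies
\[
 \|\tilde w^u\|\ge\gamma\|w^u\|>\|\tilde w^{cs}\|.
\]
The difference thus stays in $\mathcal C$ and grows geometrically as long as both orbits remain in $V$. Hence no two points of
\[
 N_V=\{x:\ S_jx\text{ is defined and lies in }V\text{ for all integers }j\ge0\}
\]
have their difference in $\mathcal C$.

\emph{Step 2: preimages of $N_V$ are thin.} Fix an integer $j\ge1$ and $x\in S_j^{-1}(N_V)$. By Proposition~\ref{prop:dense}, there is $e\in E$ with $DS_j(x)e\in\mathcal C$. Choose an open ball $\mathcal C_0\subset\mathcal C$ around this vector. Since $S_j$ is $C^1$, there are a ball $O$ around $x$ and $\delta>0$ such that
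\[
 DS_j(y)(e+h)\in\mathcal C_0\qquad\text{for }y\in O,\ \|h\|<\delta.
\]
Let $H$ be a closed hyperplane complementary to $e$. Take $y,y'\in O\cap S_j^{-1}(N_V)$ and write $y-y'=h+te$ with $h\in H$. If $\|h\|<\delta|t|$, then integration along the segment from $y'$ to $y$ gives $S_jy-S_jy'\in t\,\mathcal C_0\subset\mathcal C$. This contradicts Step~1, so $|t|\le\|h\|/\delta$.

Therefore $O\cap S_j^{-1}(N_V)$ is the graph of a Lipschitz function over a subset of $H$. A real Lipschitz function extends to all of $H$, so this set lies in a Lipschitz hypersurface. Since $X$ is separable, countably many such balls $O$ cover $S_j^{-1}(N_V)$.

\emph{Step 3: all unstable equilibria.} By separability, countably many of the balls $V$ from Step~1 cover the set of linearly unstable equilibria. Call them $V_1,V_2,\dots$. A trajectory converging to such an equilibrium eventually stays in some $V_i$. Its initial point therefore belongs to the thin set $\bigcup_{i,j\ge1}S_j^{-1}(N_{V_i})$.
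\end{proof}

\begin{corollary}\label{cor:dichotomy}
For all initial data outside a thin set, the solution either is singular or converges to a semistable equilibrium.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:convergence}, Lemma~\ref{lem:growth} and Theorem~\ref{thm:thin}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

At the homogeneous equilibrium, a first nonconstant Neumann eigenfunction $\phi$ satisfies
\begin{equation}\label{eq:constant}
 q(\phi)=\bigl(\mu_1(\Omega)+\alpha-\bar\rho\bigr)\int\phi^2.
\end{equation}
So this equilibrium is not semistable when $M>M_*$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescale to the unit ball, and let $M>M_*$. By \eqref{eq:constant} and Theorems~\ref{thm:threshold} and~\ref{thm:disk}, no equilibrium is semistable. Lemma~\ref{lem:growth} makes every equilibrium linearly unstable, and Corollary~\ref{cor:dichotomy} shows that $\B$ is thin.

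Let $M<M_*$. At the homogeneous state, \eqref{eq:linear} decouples in the Neumann eigenfunctions. The growth rates $\lambda$ belonging to an eigenvalue $\mu'\ge\mu_1$ solve
\[
 (\lambda+\mu')(\tau\lambda+\mu'+\alpha)=\bar\rho\,\mu'.
\]
They are real, and they are negative because $\bar\rho<\alpha+\mu'$. The linearized operator has compact resolvent, so its spectral bound is negative. By the principle of linearized stability \cite[Theorem~5.1.1]{Henry}, the homogeneous state attracts a neighborhood in $X$. Such a neighborhood is not meagre, by Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Rescale to the unit ball. For $n\ge4$, Theorem~\ref{thm:rigidity} excludes nonconstant semistable equilibria. For $n\in\{2,3\}$, let $C_n=C(B,\eps_0)$ be the constant of Proposition~\ref{prop:reservoir}, with $\eps_0$ from Lemma~\ref{lem:flat}. Under (ii) or (iii), a nonconstant semistable equilibrium would satisfy $\|\rho-\alpha\|_\infty\le\eps_0\alpha$, which that lemma forbids. Both conclusions now follow from Lemma~\ref{lem:growth} and Corollary~\ref{cor:dichotomy}.
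\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domains}]
Take $C$ from Proposition~\ref{prop:reservoir}. A nonconstant semistable equilibrium would satisfy $|\bar\rho-\alpha|\le\|\rho-\alpha\|_\infty\le\eps\alpha$, contrary to the hypothesis. Lemma~\ref{lem:growth} and Corollary~\ref{cor:dichotomy} give the two conclusions. If also $M>M_*$, then \eqref{eq:constant} leaves no semistable equilibrium, and $\B$ is thin.
\end{proof}

\appendix
\section{Proof of the gradient inequality}\label{app:LS}

We prove Lemma~\ref{lem:LS} by Simon's finite-dimensional reduction \cite{Simon}; compare \cite[Appendix~B]{ChoiSeo}.

Let $\mathcal Y$ be the mean-zero subspace of $L^p$, and put $\mathcal M(k)=\mathcal J'(c_*+k)$. Since $\mathcal Z$ embeds in $L^\infty$, the maps $\mathcal J:\mathcal Z\to\R$ and $\mathcal M:\mathcal Z\to\mathcal Y$ are analytic. The operator $D\mathcal M(0)$ is the Neumann operator $-\Delta$ plus a symmetric operator that is bounded on $L^2$ and on $L^p$. Its kernel $K$ is finite-dimensional and consists of smooth functions.

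Let $\Pi$ be the $L^2$ projection onto $K$, and put $\mathcal N=\mathcal M+\Pi$. By the Fredholm alternative, $D\mathcal N(0)$ is an isomorphism from $\mathcal Z$ to $\mathcal Y$, and likewise for the corresponding spaces with exponent $2$. The analytic inverse function theorem gives an analytic local inverse $\Psi$ of $\mathcal N$ near $0\in\mathcal Y$.

The difference $D\mathcal M(k)-D\mathcal M(0)$ has norm $O(\|k\|_\infty)$ as an operator on $L^2$. Hence, for $k,k'$ in a small ball of $\mathcal Z$,
\begin{equation}\label{eq:weak-bounds}
 \|k-k'\|_{H^2}\le C\|\mathcal N(k)-\mathcal N(k')\|_2,\qquad\|\mathcal M(k)-\mathcal M(k')\|_2\le C\|k-k'\|_{H^2}.
\end{equation}
For small $k$, put $\hat k=\Psi(\Pi k)$ and $g=\|\mathcal M(k)\|_2\le1$. Since $\mathcal N(k)-\mathcal N(\hat k)=\mathcal M(k)$, the bounds \eqref{eq:weak-bounds} give $\|k-\hat k\|_{H^2}\le Cg$, and $\|\mathcal M\|_2\le Cg$ on the segment from $k$ to $\hat k$. Integrating along that segment,
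\begin{equation}\label{eq:reduction}
 |\mathcal J(c_*+k)-\mathcal J(c_*+\hat k)|\le Cg^2.
\end{equation}

The function $G(\xi)=\mathcal J(c_*+\Psi(\xi))$ is analytic near $0\in K$. By the chain rule, $|\nabla G(\Pi k)|\le C\|\mathcal M(\hat k)\|_2\le Cg$. The finite-dimensional \L ojasiewicz inequality gives $\theta\in(0,\frac12]$ such that
\[
 |\mathcal J(c_*+\hat k)-\mathcal J(c_*)|^{1-\theta}=|G(\Pi k)-G(0)|^{1-\theta}\le Cg.
\]
Since $2(1-\theta)\ge1$ and $g\le1$, this and \eqref{eq:reduction} prove the lemma. \qed

\section*{AI statement}
This paper, including its proofs, was produced by a large language model. It has not been independently refereed.

\end{document}
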